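\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cv}{\mathfrak{cv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\geo}{^{\mathrm{geo}}}
\newcommand{\del}{\partial}
\renewcommand{\phi}{\varphi}
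\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Stable moduli spaces by forgetting branch values]{Delooping the stable moduli space of Riemann surfaces by forgetting branch values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz space, moduli space, Mumford conjecture, homology fibration}
\subjclass[2020]{55P35, 55P62, 55R80, 14H10}

\begin{document}
\begin{abstract}
Bianchi proved that the stable moduli space of Riemann surfaces has the integral homology of $\Omega^2_0\mathbb{B}_\infty$, where $\mathbb{B}_\infty$ is a space of branched covers of a square, and deduced the Mumford conjecture. We give a short proof of both results. We allow infinitely many sheets from the start, and we obtain the two loop coordinates from two instances of one map, which has contractible source and forgets the left part of a cover. No bar construction, group-completion theorem or topological stack is needed.
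\end{abstract}
\maketitle

\section{Introduction}
This article gives a new proof of the main theorem of \cite{Bia}, which identifies the stable homology of moduli spaces of Riemann surfaces with the homology of an explicit double loop space. It also gives a new derivation from that theorem of the Mumford conjecture \cite{Mum}, first proved by Madsen and Weiss \cite{MW}.

\subsection{Branched covers and moduli spaces}
Let $\fM_{g,n}$ be the moduli space of closed genus $g$ Riemann surfaces with $n\ge1$ ordered points, each carrying a non-zero tangent vector. The space $\fM_{g,1}$ is a classifying space for the mapping class group $\Gamma_{g,1}$ of a surface with one boundary curve. Sewing on a two-holed torus gives stabilisation maps, whose homotopy colimit $\fM_{\infty,1}$ is a classifying space for $\Gamma_{\infty,1}=\colim_g\Gamma_{g,1}$.

A meromorphic function on a Riemann surface is recorded by its branch values and its monodromy. This relates $\fM_{g,n}$ to a space of configurations in the plane, in which points may collide provided that the covering surface stays smooth. One can also place such configurations in the square $\cR=[0,1]^2$ and allow arbitrary collisions on $\del\cR$. For covers of degree $d$ with trivial total monodromy this gives Bianchi's spaces
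\[
\bB_d=\Hur_+(\cR,\del\cR;\fS_d\geo,\fS_d)_{\one},\qquad \bB_\infty=\hocolim_d\bB_d,
\]
whose definition is recalled in Subsection \ref{subsec:compare}.

\subsection{Statement of results}
We reprove three statements from \cite{Bia}. The first is the link with moduli spaces.

\begin{athm}[Theorem \ref{thm:RR}]\label{thm:A}
Let $\sigma\in\fS_d$ have $n$ cycles, and let $d\ge2g+n-1$. The space of connected genus $g$ branched covers of $\C$ with total monodromy $\sigma$ is homotopy equivalent to $\fM_{g,n}$.
\end{athm}

The second is the main theorem.

\begin{athm}[Theorem \ref{thm:main}]\label{thm:B}
The spaces $\fM_{\infty,1}$ and $\Omega^2_0\bB_\infty$ are connected by a zig-zag of integral homology equivalences.
\end{athm}

Here is the argument. Consider covers of a rectangle whose right side allows arbitrary collisions. They form a contractible space once the total monodromy is fixed. Collapse the left part of the rectangle to a point, forgetting the branch values in it. The target has a basis of contractible open sets, and the preimage of each is a space of covers of the forgotten part. Passing to a larger open set adds a fixed cover on the right. If this operation is invertible in homology, covers of the forgotten part have the homology of the loop space of the target (Proposition \ref{prop:forget}). Two choices for the boundary of the rectangle give
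\[
B'\simeq\Omega\bB_\infty\qquad\text{and}\qquad H_*(\fM_{\infty,1})\cong H_*(\Omega_0B'),
\]
with the same intermediate space $B'$.

\begin{athm}[Corollary \ref{cor:mumford}]\label{thm:C}
The ring $H^*(\fM_{\infty,1};\Q)$ is polynomial, with one generator in each positive even degree.
\end{athm}

\subsection{Relation to earlier work}
The plan of combining Riemann--Roch with a double delooping is Bianchi's. So are normal neighbourhoods, their local model by polynomials, and the count of cohomology classes by cycle types. His proof rests on three earlier articles \cite{Hur1,Hur2,Hur3}. The closest work to ours is the streamlined account of Das and Petersen \cite{DP}. They model the delooping by a topological stack, reach it by two classifying space constructions, apply the group-completion theorem, and compute cup products from a cellular diagonal. We use no result of these five articles. The savings are as follows.
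\begin{itemize}[leftmargin=*]
\item One proposition, applied twice, replaces both classifying space constructions, their comparison with spaces of covers, and the group-completion theorem.
\item We work in the infinite symmetric group throughout. There is then a single mapping telescope, whose terms are moduli spaces, and no interchange of limits in genus and degree.
\item Invariance of domain removes the need to build families of Riemann surfaces out of monodromy data.
\item Hopf's theorem replaces the computation of cup products, for which \cite{Bia} relies on \cite{LS}.
\end{itemize}
Delooping by a forgetful map with contractible source is McDuff's method for configuration spaces \cite{McD}. Lemma \ref{lem:local} is a form of McCord's theorem \cite{McC} and of the homology fibration criterion of McDuff and Segal \cite{MS}. Stabilising by central elements of trivial total monodromy is familiar from \cite{EVW,Bia}. The contraction of step functions in Section \ref{sec:rational} goes back to \cite{HM}, and Miller \cite{Mil} used Hopf algebras in a similar way for $\fM_{\infty,1}$ itself.

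\section{Preliminaries on Hurwitz spaces}\label{sec:prelim}
Throughout the article $\fS=\bigcup_d\fS_d$ is the group of finitely supported permutations of $\{1,2,\dots\}$. The \emph{norm} $N(\sigma)$ is the sum of the numbers $e-1$, where $e$ runs over the cycle lengths of $\sigma$. Homology is singular, and integral unless stated otherwise.

\subsection{Configurations and normal neighbourhoods}
Fundamental groups of complements of bounded sets in $\C$ are based in a sufficiently low half-plane. For finite $P\subset\C$, a homomorphism $\phi\colon\pi_1(\C\setminus P)\to\fS$ is thus a covering of $\C\setminus P$ with structure group $\fS$, whose sheets are numbered over that half-plane.

For $c=(P,\phi)$ we call $P$ the \emph{support}. We write $N_c(z)$ for the norm of the monodromy around $z$, and $N_c(U)=\sum_{z\in U}N_c(z)$. The \emph{total monodromy} $\omega(c)$ is the monodromy along a large clockwise circle.

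Let $U$ be a disc whose boundary misses $P$ and has monodromy $\sigma$. If $\phi$ has values in $\fS_d$, the $d$-sheeted branched cover of $U$ has Euler characteristic $d-N_c(U)$ and has $d-N(\sigma)$ boundary curves. Hence
\begin{equation}\label{eq:RH}
N_c(U)\ge N(\sigma),\ \text{ with equality iff the cover of $U$ is a union of discs.}
\end{equation}

\begin{defn}\label{defn:H}
Let $X\subset\C$ be convex, and let $Y$ be a closed subset of $X$ which is a finite union of points and segments. Points of $Y$ are called \emph{absorbing}. The set $\cH(X,Y)$ consists of the \emph{configurations} $c=(P,\phi)$ with $P\subset X$ and $N_c(z)>0$ for all $z\in P\setminus Y$.

Choose bounded convex neighbourhoods $U_z$ of the points $z\in P$, open in $X$ and with disjoint closures. We require $U_z\cap Y$ to be star-shaped about $z$ if $z\in Y$, and empty otherwise. The \emph{normal neighbourhood} $\fU(c;U)$ consists of all $c'=(P',\phi')$ such that
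\begin{enumerate}[label=(\roman*)]
\item $P'\subset\bigcup_z U_z$;
\item $\phi'$ and $\phi$ agree on loops avoiding the closures of the $U_z$;
\item $N_{c'}(U_z)=N_c(z)$ for all $z\in P\setminus Y$.
\end{enumerate}
A normal neighbourhood contains all small normal neighbourhoods of each of its points, so these sets are the basis of a topology. We write $\cH(X)=\cH(X,\emptyset)$. A subscript $\sigma\in\fS$ selects the open and closed subspace where $\omega=\sigma$.
\end{defn}

The topology does not depend on the shape of the small sets $U_z$. Moreover, if $\omega(c)=\one$, the sheets are numbered near infinity in every direction. So an orientation-preserving homeomorphism of $\C$ carrying $(X,Y)$ to $(X',Y')$ identifies $\cH(X,Y)_{\one}$ with $\cH(X',Y')_{\one}$.

We do not ask $P'$ to meet every $U_z$. Say that $c^+$ is a \emph{padding} of $c$ if it arises by adding absorbing points of trivial monodromy. Every open set containing $c^+$ then contains $c$. Thus our spaces need not be Hausdorff, which will be harmless. If $f,f^+$ are continuous maps into $\cH(X,Y)$ and each $f^+(s)$ is a padding of $f(s)$, then they are homotopic: use $f$ at all times $t<1$ and $f^+$ at $t=1$.

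\subsection{Moving configurations}
Let $X_0\subset X$, and let $\xi_t\colon X_0\to X$, $0\le t\le1$, be a homotopy starting at the inclusion. Assume that $\xi_t(X_0\cap Y)\subset Y$ for all $t$, and that $\xi_t$ is injective for $t<1$. If $c$ is supported in $X_0$, dragging its points and its covering along $\xi_t$ gives configurations $c_t$. At $t=1$ points with the same image merge, and the new point receives the monodromy of a small loop around them.

\begin{lem}\label{lem:move}
The map $(c,t)\mapsto c_t$ is defined and continuous on the subspace of those $c$ for which every merger outside $Y$ preserves the sum of the norms.
\end{lem}
\begin{proof}
Fix $(c,t_0)$ and a normal neighbourhood $\fU(c_{t_0};U)$. If $t_0<1$, choose $t_1\in(t_0,1)$. If $t_0=1$, choose $t_1<1$ so that $c_t$ is supported in $U$ for $t\ge t_1$. Let $c'$ lie in a very small normal neighbourhood of $c$. For all $t\le t_1$, the points of $c'_t$ lie in small disjoint discs about those of $c_t$, and the two coverings agree outside these discs. This gives (i) and (ii) for $c'_t$ when $t_0<1$ and $t$ is near $t_0$. When $t_0=1$ it gives them at $t_1$, and then for all $t\ge t_1$, because the points stay in $U$.

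For (iii), let $w\notin Y$. The points of $c$ that arrive at $w$ are not absorbing, so the points of $c'$ near them have the same total norm. Neither dragging nor merging changes this number.
\end{proof}

\begin{cor}\label{cor:move}
\begin{enumerate}[label=(\alph*)]
\item Normal neighbourhoods are contractible.
\item If $X$ has non-empty interior, $\cH(X)\subset\cH(\C)$ is a homotopy equivalence.
\item If $Y\ne\emptyset$, each $\cH(X,Y)_\sigma$ is path-connected.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), scale each $U_z$ to $z$, which (iii) permits, and pad the result to $c$. For (b), shrink $\C$ radially through embeddings into a small disc in $X$. For (c), first delete all points of trivial monodromy. Scaling the remaining points towards some $y\in Y$, and padding if there are none, gives a path to the configuration with support $\{y\}$ and monodromy $\sigma$.
\end{proof}

\subsection{Homotopy fibres from open covers}
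Call an open cover $\cU$ of a space $Z$ \emph{complete} if the intersection of any two members is a union of members. For such a cover, ordered by inclusion, $\hocolim_{U\in\cU}U\to Z$ is a weak equivalence \cite[Proposition 4.6(c)]{DI}. No separation axiom is required.

\begin{lem}\label{lem:local}
Let $p\colon E\to Z$ be a map, and let $\cU$ be a complete cover of $Z$ by contractible sets.
\begin{enumerate}[label=(\alph*)]
\item If all $p^{-1}U$ are weakly contractible, then $p$ is a weak equivalence.
\item If $p^{-1}U\to p^{-1}V$ is a homology equivalence for all $U\subset V$ in $\cU$, then each $p^{-1}U$ maps by a homology equivalence to the homotopy fibre of $p$ over a point of $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply the quoted result to the cover of $E\sqcup Z$ by the sets $p^{-1}U\sqcup U$. It identifies $p$, up to weak equivalence, with the projection of $\hocolim_{\cU}p^{-1}U$ to the nerve $K$ of $\cU$. This proves (a).

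For (b), work with simplicial sets, and choose a Kan fibration $\tilde K\to K$ with $\tilde K$ contractible and having a vertex over $U$. The homotopy fibre is the pullback of the homotopy colimit to $\tilde K$. It is the realisation of the simplicial space $[n]\mapsto\coprod_{x\in\tilde K_n}p^{-1}U_0(x)$, where $U_0(x)\subset\dots\subset U_n(x)$ is the image of $x$ in $K$. Its homology spectral sequence starts from the homology of $\tilde K$ with coefficients in $H_*(p^{-1}(-))$. By hypothesis this is a local system. Since $\tilde K$ is contractible, only $H_*(p^{-1}U)$ survives.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\bB_\infty$}{B}}\label{subsec:compare}
A point of Bianchi's space $\bB_d$ is a pair $(Q,\phi)$, where $Q\subset\cR$ is finite and non-empty, and $\phi\colon\pi_1(\C\setminus Q)\to\fS_d$ has trivial total monodromy. Points of trivial monodromy are allowed anywhere. Basic neighbourhoods are given by (i)--(iii), with $Y=\del\cR$, and by the further condition that the new support meets every $U_z$. This is the definition of \cite[Section 3]{Hur2}, written out for $\fS_d\geo$: the $\fS_d\geo$-valued monodromy is determined by $\phi$, and (iii) says that the local monodromies in $U_z$ have a product in $\fS_d\geo$.

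\begin{nota}
We write $B=\cH(\cR,\del\cR)_{\one}$, and $o$ for the centre of $\cR$.
\end{nota}

Deleting the interior points of trivial monodromy gives continuous maps $\rho_d\colon\bB_d\to B$, compatible with the inclusions $\bB_d\subset\bB_{d+1}$. In the other direction, a family $(Q_s,\phi_s)$ in $\bB_d$ is continuous if $Q_s$ is continuous in the Hausdorff metric and $\phi_s$ is the monodromy of a continuous family in $B$ supported in $Q_s$. Both facts are immediate from (i)--(iii).

\begin{lem}\label{lem:compare}
The induced map $\bB_\infty\to B$ is a weak equivalence.
\end{lem}
\begin{proof}
Let $c=(P,\phi)\in B$. Take $\epsilon$ so small that the discs of radius $2\epsilon$ about the points of $P$ are disjoint, and each meets only those sides of $\cR$ that contain its centre. Let $\fU$ be the normal neighbourhood of $c$ defined by the discs of radius $\epsilon$. Such sets form a basis, so by Lemma \ref{lem:local}(a) it suffices to contract $\rho_d^{-1}\fU$ whenever $\phi$ has values in $\fS_d$.

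Choose a homotopy $\xi_t$ of $\cR$ that moves points radially inwards in the larger discs, fixes their complement, is injective for $t<1$, and at $t=1$ collapses exactly the closed $\epsilon$-discs to their centres. Moving supports and coverings along $\xi_t$ deforms $\rho_d^{-1}\fU$ within itself to pairs $(Q,\phi)$ having the same covering as $c$. Each such $Q$ contains the set $P^*$ of points of $P$ with non-trivial monodromy. Now keep the covering fixed and replace $Q$ by $P^*\cup((1-t)Q+to)$. For $t>0$ the points outside $P^*$ are interior, so we stay in $\rho_d^{-1}\fU$. At $t=1$ we reach the single point $(P^*\cup\{o\},\phi)$.
\end{proof}

\section{Moduli spaces as components of \texorpdfstring{$\cH(\C)$}{H(C)}}\label{sec:RR}
In this section we fix $\sigma\in\fS_d$, with cycles of lengths $d_1,\dots,d_n$, fixed points included. We use the classical fact that, for $(g,n)\ne(0,1)$, the space $\fM_{g,n}$ is a connected complex manifold of dimension $3g-3+2n$ with a universal holomorphic family; see \cite{ACG}. The space $\fM_{0,1}$ is a point.

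\subsection{Taking critical values}
Let $S$ be a closed, possibly disconnected Riemann surface with marked points $Q_i$ and tangent vectors $X_i\ne0$, for $1\le i\le n$, with a marked point on each component. A meromorphic function $f$ on $S$ is \emph{directed} if its only poles are the $Q_i$, and $f=u_i^{-d_i}$ in a local coordinate $u_i$ at $Q_i$ with $du_i(X_i)=1$. Equivalently, $f$ has a pole of order $d_i$ at $Q_i$, with leading coefficient $1$ relative to $X_i$. The coordinates $u_i$ are then unique.

Number the sheets of the standard cover $\coprod_i(u_i\mapsto u_i^{-d_i})$, once and for all, so that its total monodromy is $\sigma$. The finite critical values and the monodromy of a directed $f$ now form a configuration $\cv(f)\in\cH(\C)_\sigma$. By Riemann's existence theorem, $\cv$ is a bijection from isomorphism classes of the data $(S,Q_i,X_i,f)$ to the configurations in $\cH(\C)_\sigma$ with monodromy in $\fS_d$.

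\begin{lem}\label{lem:cv}
The map $\cv$ is continuous on holomorphic families of directed functions.
\end{lem}
\begin{proof}
Fix $f$ and a normal neighbourhood $\fU(\cv(f);U)$. The coordinates $u_i$ vary continuously and exist on discs of locally uniform size, and these discs contain no critical point other than $Q_i$. By compactness of the rest of the surface, the finite critical values of all nearby functions lie in $U$. Outside $U$ the family is therefore a family of finite coverings, with constant monodromy. This gives (i) and (ii). By \eqref{eq:RH} the norm in each $U_z$ can only increase. The total norm is constant by the Riemann--Hurwitz formula, so (iii) holds too.
\end{proof}

\subsection{The local model}
Let $V_\sigma\subset\cH(\C)_\sigma$ be the subspace of configurations of total norm $N(\sigma)$. By \eqref{eq:RH} their covers consist of one sphere for each cycle. Directed functions on a sphere, up to isomorphism, are monic polynomials up to translation of the variable. Hence $\cv$ is a bijection to $V_\sigma$ from the vector space $\C^{N(\sigma)}$ of tuples $(f_i)$, indexed by the non-trivial cycles, where
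\[
f_i(w)=w^{d_i}+a_{i,2}w^{d_i-2}+\dots+a_{i,d_i}.
\]

\begin{lem}\label{lem:poly}
The map $\cv\colon\C^{N(\sigma)}\to V_\sigma$ is a homeomorphism. Consequently $\cH(\C)$ is a topological manifold, of dimension $2N_c(\C)$ near $c$.
\end{lem}
\begin{proof}
The space $\cH(\C)$ is first countable. It is Hausdorff, because the divisor $\sum_zN_c(z)z$ depends continuously on $c$, and distinct configurations with the same divisor differ along some loop. It thus suffices to show that the continuous bijection $\cv$ is proper.

The largest modulus of a critical value is a continuous function on $\C^{N(\sigma)}$, and vanishes only at the origin. The scaling $f_i(w)\mapsto tf_i(t^{-1/d_i}w)$, $t>0$, multiplies this function by $t$ and acts with positive weights on all coefficients. So the function is proper, and hence so is $\cv$.

Finally, choose a standard system of disjoint paths from the basepoint to the sets $U_z$, and let $\sigma_z$ be the resulting local monodromies of $c$. Then $\fU(c;U)$ is the product over $z$ of the open subsets of $V_{\sigma_z}$ of configurations supported in $U_z$.
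\end{proof}

\subsection{The homotopy equivalence with \texorpdfstring{$\fM_{g,n}$}{Mgn}}
Let $h=2g+n+d-2$. Let $\cH_{\sigma,g}\subset\cH(\C)_\sigma$ consist of the configurations of total norm $h$ whose monodromy group is a transitive subgroup of $\fS_d$. These are the ones for which $S$ is connected of genus $g$. The subspace $\cH_{\sigma,g}$ is open and closed: by \eqref{eq:RH}, the orbits of the monodromy group are constant on a normal neighbourhood.

\begin{thm}\label{thm:RR}
If $d\ge2g+n-1$, then $\cH_{\sigma,g}$ is homeomorphic to an affine bundle over $\fM_{g,n}$. In particular it is a path component of $\cH(\C)$, and is homotopy equivalent to $\fM_{g,n}$.
\end{thm}
\begin{proof}
The case $(g,n)=(0,1)$ is Lemma \ref{lem:poly}. Otherwise put $D=\sum_id_iQ_i$. The divisor $D-\sum_iQ_i$ has degree at least $2g-1$. By Riemann--Roch, the spaces $H^0(S,\cO(D))$ have dimension $d-g+1$ and form a holomorphic vector bundle over $\fM_{g,n}$, on which the map to $\C^n$ recording leading coefficients is fibrewise onto. The directed functions are the preimage of $(1,\dots,1)$. They form an affine bundle, whose total space has complex dimension
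\[
(3g-3+2n)+(d-g+1-n)=h.
\]
By Lemmas \ref{lem:cv} and \ref{lem:poly}, $\cv$ is a continuous bijection from this total space to a manifold of real dimension $2h$. It is a homeomorphism by invariance of domain.
\end{proof}

\section{Stable homology of moduli spaces}\label{sec:main}
This section proves the main theorem.

\begin{thm}\label{thm:main}
There is a zig-zag of integral homology equivalences between $\fM_{\infty,1}$ and $\Omega^2_0\bB_\infty$.
\end{thm}

\subsection{Forgetting the left part of a cover}
Let $I=[0,1]$, and use coordinates $(x,y)$ on $\C$. Throughout the subsection, $Y$ is either the right side $\{1\}\times I$ of the strip $(-\infty,1]\times I$, or its entire boundary.

\begin{nota}
For an interval $J\subset(-\infty,1]$ we write $\cH[J]=\cH(J\times I,Y\cap(J\times I))$, and we set $M=\cH[(0,1)]$. Rescaling identifies $\cH[J]$ with $M$ for every bounded open $J$.
\end{nota}

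Configurations over adjacent intervals can be juxtaposed, by matching the numbered sheets along the vertical line between them. Total monodromies multiply. By Lemma \ref{lem:move} this makes $M$ a homotopy associative H-space, whose unit is the empty configuration.

Let $T=\{0\le y\le x\le1\}$ be a triangle. Let $q(x,y)=(x,xy)$ for $x>0$, and $q(x,y)=0$ for $x\le0$. Then $q$ maps the strip onto $T$, and restricts to a homeomorphism of the half-plane $x>0$. Put
\[
B_Y=\cH(T,\{0\}\cup q(Y))_{\one}.
\]
For $k\ge0$ define $p\colon\cH[(-k,1]]\to B_Y$ as follows. The support of $p(P,\phi)$ is $\{0\}\cup q(P)$. Its covering over $x>0$ is that of $(P,\phi)$, transported by $q$. Its monodromy around $0$ is the unique one making the total monodromy trivial.

Now fix a sequence $m_1,m_2,\dots\in M$, and set $\omega_0=\one$ and $\omega_k=\omega(m_k)\omega_{k-1}$. Left multiplications give a mapping telescope and a colimit
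\[
F=\Tel\big(M_{\omega_0}\xrightarrow{m_1}M_{\omega_1}\xrightarrow{m_2}\cdots\big),\qquad
L=\colim\big(H_*(M)\xrightarrow{m_1}H_*(M)\xrightarrow{m_2}\cdots\big).
\]

\begin{prop}\label{prop:forget}
If right multiplication by each element of $M$ is bijective on $L$, then $F$ and $\Omega B_Y$ are connected by a zig-zag of homology equivalences.
\end{prop}
\begin{proof}
Let $E_k=\cH[(-k,1]]_{\omega_k}$. This space is contractible: push all points horizontally into the right side, then along that side to a corner, and pad. Placing $m_k$ over $(-k,-k+1)$ gives a map $E_{k-1}\to E_k$ commuting with $p$. We obtain a map $p\colon E\to B_Y$ from the weakly contractible telescope $E=\Tel_kE_k$. Its continuity will be visible in a moment.

Let $\cU$ consist of the normal neighbourhoods $\fU=\fU(b;U)$ in $B_Y$ such that $0$ is in the support of $b$ and $U_0=T\cap\{x<\epsilon\}$ for some $0<\epsilon<1$. Any configuration can be padded at $0$, so $\cU$ is a complete cover. It contains a neighbourhood basis at each point of the image of $p$.

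Given $\fU\in\cU$, let $\tau$ be the total monodromy of the part of $b$ in $x>\epsilon$. Let $\fU^>$ be the normal neighbourhood of this part defined by the $U_z$ with $z\neq0$, transported by $q^{-1}$. The only condition that $\fU$ imposes inside $U_0$ concerns the monodromy around $U_0$. Juxtaposition therefore gives
\[
E_k\cap p^{-1}\fU\;\cong\;\cH[(-k,\epsilon)]_{\omega_k\tau^{-1}}\times\fU^>.
\]
This set is open, so $p$ is continuous. As $\fU^>$ is contractible, $H_*(p^{-1}\fU)$ is the summand $L_\tau=\colim_kH_*(M_{\omega_k\tau^{-1}})$ of $L=\bigoplus_{\tau\in\fS}L_\tau$. If $b$ is supported at $0$ alone, then $p^{-1}\fU\simeq F$.

Let $\fU'=\fU(b';U')$ be a member of $\cU$ contained in $\fU$, with parameters $\epsilon'$ and $\tau'$. We claim that $p^{-1}\fU'\to p^{-1}\fU$ is a homology equivalence. Comparing both sets with a smaller neighbourhood of $b'$, we may assume $\epsilon'<\epsilon$. Let $m$ be the part of $b'$ in $\epsilon'<x<\epsilon$, transported by $q^{-1}$. Contract $(\fU')^>$ to its centre and project away $\fU^>$. The inclusion then becomes right multiplication by $m$, a map $L_{\tau'}\to L_\tau$. Right multiplication by $m$ is bijective on $L$ and permutes the summands, so the claim holds.

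By Lemma \ref{lem:local}(b), $F$ is homology equivalent to the homotopy fibre of $p$. This is weakly equivalent to $\Omega B_Y$, since $E$ is weakly contractible and $B_Y$ is path-connected.
\end{proof}

\subsection{The first loop coordinate}
Let $B'=\cH(T,\{0\}\cup(\{1\}\times I))_{\one}$. This is $B_Y$ when $Y$ is the right side of the strip.

\begin{lem}\label{lem:first}
The space $B$ is simply connected, and $\Omega B$ is weakly equivalent to $B'$.
\end{lem}
\begin{proof}
Let $Y$ be the entire boundary of the strip, and let all $m_k$ be empty. Then $B_Y=\cH(T,\del T)_{\one}\cong B$, and $F\simeq M_{\one}$. By Corollary \ref{cor:move}(c), $\pi_0M$ is the group $\fS$, so all right multiplications are homotopy equivalences. Proposition \ref{prop:forget} gives a homology equivalence between $M_{\one}$ and $\Omega B$. In particular $\Omega B$ is connected. A homology equivalence between connected H-spaces is a weak equivalence \cite[Proposition 4.74]{Hat}, so $M_{\one}\simeq\Omega B$.

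A quarter turn identifies $M_{\one}$ with the subspace of
\[
B''=\cH(I\times I,\{0,1\}\times I)_{\one}
\]
of configurations supported in $I\times(0,1)$. The space $B'$ is also a subspace of $B''$. Both inclusions are homotopy equivalences by Lemma \ref{lem:move}: shrink vertically for the first, and use $\xi_t(x,y)=(x,(1-t+tx)y)$ for the second.
\end{proof}

\subsection{The second loop coordinate}
From now on $Y$ is the right side of the strip, so that $B_Y=B'$ and $M$ has no absorbing points. For $\sigma\ne\one$, let $[\sigma]\in M$ be a one-point configuration with monodromy $\sigma$, and put $t_\sigma=[\sigma][\sigma^{-1}]$. Starting from $g_0=0$ and $d_0=1$, define
\[
g_k=g_{k-1}+\sum_{\sigma\in\fS_{d_{k-1}}}N(\sigma),\qquad d_k=2g_k+k+1,\qquad
m_k=[\gamma_k]\prod_{\one\ne\sigma\in\fS_{d_{k-1}}}t_\sigma,
\]
where $\gamma_k$ is the cycle $(d_{k-1},d_{k-1}+1,\dots,d_k)$ and the product is taken in any order. By induction, $\omega_k$ is a $d_k$-cycle in $\fS_{d_k}$, and $m_k\cdots m_1$ has total norm $2g_k+d_k-1$. Thus
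\begin{equation}\label{eq:component}
m_k\cdots m_1\in\cH_{\omega_k,g_k},\qquad d_k\ge2g_k.
\end{equation}

\begin{lem}\label{lem:invertible}
Right multiplication by each element of $M$ is bijective on $L$.
\end{lem}
\begin{proof}
Outside a small disc containing its two points, $t_\sigma$ is a trivial covering with numbered sheets. This disc can be inserted anywhere below the support of another configuration. Push a variable configuration into the upper middle part of the rectangle, and let the disc pass beneath it from left to right. This is a homotopy between left and right multiplication by $t_\sigma$. So $t_\sigma$ is central in $H_*(M)$.

For all large $k$ we can then write $m_k=m_k't_\sigma$ in $H_0(M)$. A class $a$ at stage $k-1$ of the colimit equals $(m_k'a)t_\sigma$ at stage $k$, and it dies at stage $k$ if $at_\sigma=0$. Hence $t_\sigma$ acts bijectively on $L$. Applying this to $[\sigma][\sigma^{-1}]$ and to $[\sigma^{-1}][\sigma]$, we see that right multiplication by $[\sigma]$ is bijective. Finally, the $[\sigma]$ generate the monoid $\pi_0M$, because the points of any configuration can be moved to have distinct real parts.
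\end{proof}

\begin{lem}\label{lem:telescope}
The path component $F_0\subset F$ of the empty configuration is weakly equivalent to $\fM_{\infty,1}$.
\end{lem}
\begin{proof}
Up to weak equivalence, $F_0$ is the telescope of the components $C_k\subset\cH[(-k,1)]$ containing $m_k\cdots m_1$. By \eqref{eq:component}, Corollary \ref{cor:move}(b) and Theorem \ref{thm:RR}, we have $C_k\simeq\fM_{g_k,1}$. So $F_0$ is aspherical, and it remains to identify the maps on fundamental groups.

Choose closed rectangles $D_k$, each in the interior of the next, such that $D_k$ contains $(-k,1)\times I$ in its interior and misses the support of $m_{k+1}$. The $d_k$-sheeted covers of $D_k$ form a bundle of surfaces over $C_k$ with trivialised boundary. It arises from the pullback of the universal family by removing a constant disc around the marked point. Its monodromy $\pi_1C_k\to\Gamma_{g_k,1}$ is therefore an isomorphism.

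Passing from $C_k$ to $C_{k+1}$ glues to the boundary of every fibre one and the same surface, made of the cover of the annulus between $D_k$ and $\del D_{k+1}$ and of the new trivial sheets over $D_k$. This surface is connected, has two boundary curves, and has genus $g_{k+1}-g_k$. If we identify the reference fibres with standard surfaces inductively, $\pi_1C_k\to\pi_1C_{k+1}$ becomes the iterated stabilisation $\Gamma_{g_k,1}\to\Gamma_{g_{k+1},1}$. Since $g_k\to\infty$, we get $\pi_1F_0\cong\Gamma_{\infty,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:invertible} and Proposition \ref{prop:forget}, $F$ is homology equivalent to $\Omega B'$. A homology equivalence restricts to one on each path component, and all components of a loop space are homotopy equivalent. So $F_0$ is homology equivalent to $\Omega_0B'$. Lemmas \ref{lem:telescope}, \ref{lem:first} and \ref{lem:compare} give
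\[
\fM_{\infty,1}\simeq F_0\qquad\text{and}\qquad\Omega_0B'\simeq\Omega^2_0B\simeq\Omega^2_0\bB_\infty.\qedhere
\]
\end{proof}

\section{The Mumford conjecture}\label{sec:rational}
In this section all coefficients are rational. We first compute the Betti numbers of $B$, and then show that they determine its cohomology ring.

\subsection{Filtering by the norm at the centre}
Let $B^k\subset B$ be the subspace where $N_c(o)\le k$, with $B^{-1}=\emptyset$. These open sets exhaust $B$.

\begin{lem}\label{lem:betti}
The homology $H_*(B^k,B^{k-1})$ is concentrated in degree $2k$, where it has a basis indexed by the conjugacy classes of norm $k$ in $\fS$.
\end{lem}
\begin{proof}
For $0<r<1$ let $\cR_r$ be the open square of side $r$ centred at $o$. Let $W^r\subset B^k$ be the open set of those $c$ that have no point on $\del\cR_r$, and for which both $N_c(\cR_r)$ and the norm of the monodromy along $\del\cR_r$ equal $k$. A configuration with $N_c(o)=k$ lies in $W^r$ exactly when it has no point other than $o$ in the closure of $\cR_r$. Hence the sets $B^{k-1}\cup W^r$ increase to $B^k$ as $r\to0$. The inclusions between them are homotopy equivalences, by radial isotopies of $\cR$ moving all points outwards. Fix $r$ and write $W=W^r$. Excision gives
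\[
H_*(B^k,B^{k-1})\cong H_*(W,W\cap B^{k-1}).
\]

The space $W$ is a disjoint union of open sets $W_\sigma$, according to the conjugacy class of the monodromy $\sigma$ along $\del\cR_r$. Let $\tilde W_\sigma\to W_\sigma$ be the covering that records a numbering of the sheets over a corner of $\cR_r$ for which this monodromy is exactly $\sigma$. Its deck group is the centraliser $Z(\sigma)\subset\fS$. Cutting along $\del\cR_r$ gives an equivariant homeomorphism
\[
\tilde W_\sigma\cong V\times A.
\]
Here $V\subset V_\sigma$ consists of the configurations supported in $\cR_r$, and $A\subset\tilde W_\sigma$ consists of those with no point in $\cR_r\setminus\{o\}$. Take $o$ as the origin of $\C$. By Lemma \ref{lem:poly}, $V$ is an open neighbourhood of $0$ in $\C^k$, and the preimage of $B^{k-1}$ is $(V\setminus0)\times A$.

We claim that $A$ is contractible. First push all points other than $o$ radially into $\del\cR$. What remains is a finite set $Q\subset\del\cR$ and a gluing, over $\del\cR\setminus Q$, of the fixed inner covering to the trivial outer one. Such a gluing is a section $s$ over $\del\cR\setminus Q$ of a fixed principal $\fS$-bundle on $\del\cR$. Parametrise $\del\cR$ by $[0,1]/(0\sim1)$ and fix a section $s_0$ over $(0,1)$. At time $t$, take the set $\{0,t\}\cup(Q\cap[t,1])$, and the section equal to $s_0$ on $(0,t)$ and to $s$ on $(t,1)$. This is a homotopy from a padding of $(Q,s)$ to a constant, proving the claim.

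The group $Z(\sigma)$ acts on $V$ by permuting the polynomials and by substitutions $f_i(w)\mapsto f_i(\zeta w)$ with $\zeta^{d_i}=1$. These maps are complex linear, so they act trivially on $H_*(V,V\setminus0)$, which is $\Q$ in degree $2k$. Moreover $Z(\sigma)$ is a union of finite groups, and so is rationally acyclic. The spectral sequence of the covering now gives
\[
H_*(W_\sigma,W_\sigma\cap B^{k-1})\cong H_*(V,V\setminus0).\qedhere
\]
\end{proof}

All these groups lie in even degrees, so $H_{2k}(B)\cong H_{2k}(B^k,B^{k-1})$ and the odd homology of $B$ vanishes. Subtracting $1$ from each cycle length identifies conjugacy classes of norm $k$ with partitions of $k$. The Poincar\'e series of $B$ is therefore
\begin{equation}\label{eq:series}
\prod_{i\ge1}(1-t^{2i})^{-1}.
\end{equation}

\subsection{The cohomology ring}
Define $\mu\colon B\times B\to B$ by the disjoint union of two covers, placing the first on the odd sheets and the second on the even sheets. Norms add under this operation, so $\mu$ is continuous. Let $j_1,j_2\colon B\to B$ be its restrictions to the two axes through the empty configuration.

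Each $j_i$ only renumbers the sheets and adds trivial ones. It preserves the filtration and each $W_\sigma$. On the coverings $V\times A$ it is the product of a homeomorphism and a map of contractible spaces. By the proof of Lemma \ref{lem:betti}, $j_i$ is an isomorphism on rational homology. Hence
\[
\Delta=\big((j_1^*)^{-1}\otimes(j_2^*)^{-1}\big)\circ\mu^*\colon H^*(B)\to H^*(B)\otimes H^*(B)
\]
is a counital map of algebras. Hopf's theorem says that a connected graded-commutative $\Q$-algebra of finite type admitting such a map is free \cite[Theorem 3C.4]{Hat}; coassociativity is not needed. By \eqref{eq:series},
\[
H^*(B;\Q)\cong\Q[x_1,x_2,\dots],\qquad |x_i|=2i.
\]

\begin{cor}\label{cor:mumford}
There is a ring isomorphism $H^*(\fM_{\infty,1};\Q)\cong\Q[y_1,y_2,\dots]$ with $|y_i|=2i$.
\end{cor}
\begin{proof}
The space $B$ is simply connected by Lemma \ref{lem:first}, so the classes $x_i$ define a rational equivalence $B\to\prod_{i\ge1}K(\Q,2i)$. Looping twice, we see that $\Omega^2_0B$ is rationally equivalent to $\prod_{i\ge2}K(\Q,2i-2)$, which has the stated cohomology ring. Theorem \ref{thm:main} and Lemma \ref{lem:compare} complete the proof.
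\end{proof}

\end{document}
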